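\documentclass[12pt]{iopart}
\usepackage{iopams,bm}

\begin{document}

\title[The Galactic potential and the graviton mass]{The Galactic potential and the solar-system bound on the graviton mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solar-system bounds on the range $\lambda_g$ of a Yukawa gravitational potential have been based on the fields of the Sun and planets. The strongest is $\lambda_g>1.2\times10^{15}$ km. The same law implies that outside matter exerts a repulsive tide with trace $U_0/\lambda_g^2$, where $U_0$ is the ambient potential. Stellar motions bound $U_0$ from below without a model of the Galactic mass distribution. We prove that a comet of semimajor axis $a$ can be bound to the Sun only if the trace of the tide is at most $GM_\odot/9a^3$, whatever the shape of the tide. If the comets of the Oort spike are bound, and the density of matter in the Oort cloud is below $1\,M_\odot\,{\rm pc}^{-3}$, then $\lambda_g>(1.0-1.6)\times10^{16}$ km. This is an order of magnitude beyond the best planetary bound and three orders beyond the LIGO--Virgo--KAGRA bound.
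\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A graviton mass $m_g$ would disperse gravitational waves. In the simplest model it would also replace the Newtonian potential by $(Gm/r)e^{-r/\lambda_g}$, with $\lambda_g=\hbar/m_gc$ \cite{Will98,deRham}. The absence of dispersion in the GWTC-4.0 catalogue gives $m_g\le1.92\times10^{-23}\,{\rm eV}/c^2$ \cite{GWTC4}, or $\lambda_g>1.0\times10^{13}$ km. Pulsar timing does about twice as well \cite{Wu}.

The solar system has given stronger bounds. Updating the limit derived from Talmadge et al.\ \cite{Talmadge}, Will \cite{Will18} inferred $\lambda_g>(1.2-2.2)\times10^{14}$ km from the perihelion advance of Mars. Bernus et al.\ \cite{Bernus} refitted an ephemeris with the Yukawa term included and found that parameter correlations weaken such estimates. With newer data and a Bayesian analysis, Mariani et al.\ \cite{Mariani} then reached $\lambda_g\ge1.22\times10^{15}$ km at $99.7\%$ credibility. This is the best solar-system bound known to us, and its authors expect little gain from BepiColombo.\footnote{The masses and lengths quoted in \cite{Will18,Mariani} are related by $h/m_gc$ rather than $\hbar/m_gc$. We compare with their lengths, and so claim no gain from the factor $2\pi$.}

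These analyses apply the Yukawa law only to bodies inside the solar system. But a Yukawa field does not obey Gauss's law. Outside matter that creates a potential $U_0$ at the Sun also creates a tide, whose trace in vacuum is $U_0/\lambda_g^2$. Since $U_0$ is at least 400 times the Sun's potential at Saturn, the omitted effect is larger than the one retained. It is larger still for comets, because a tidal force grows with distance.

Here we show that a comet of semimajor axis $a$ can be bound to the Sun only if
\begin{equation}
\lambda_g^2\ \ge\ \frac{U_0}{Gm/9a^3+4\pi G\rho_*}\,,
\label{eq:main}
\end{equation}
where $m$ is the mass of the Sun and planets, and $\rho_*$ is an upper limit on the density of other matter in the region accessible to the comet. Matter outside that region may have any non-negative density. We take $a=25\,000$ astronomical units (au), typical of comets arriving from the Oort cloud, and $\rho_*=1\,M_\odot\,{\rm pc}^{-3}$, about a hundred times the conventional dark matter density. The result is
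\begin{equation}
\fl
\lambda_g>(1.0-1.6)\times10^{16}\,{\rm km}\,,\qquad m_g<(1.3-2.0)\times10^{-26}\,{\rm eV}/c^2\,,
\label{eq:result}
\end{equation}
where the range reflects two kinematic limits on $U_0$. This improves on \cite{Mariani} by a factor of 8 to 13, and on \cite{Will18} by a factor of at least 45. It does not reach the limits of $10^{20}$ km and beyond inferred from galaxy clusters and weak lensing \cite{deRham,Desai,Choudhury}. Those require a model of the dark matter on megaparsec scales, which solar-system tests are meant to avoid.

The use of an ambient potential is borrowed from tests of the photon mass, namely the Cavendish experiment inside a charged shell \cite{WFH} and Lakes's use of the cosmic vector potential \cite{Lakes}. That a graviton mass term violates Gauss's law and acts as an effective density is also known \cite{Fleury,Inan}. The Oort cloud has been considered as a probe of cosmological tides \cite{Iorio} and used to test modified Newtonian dynamics \cite{VNT}. To our knowledge, inequality (\ref{eq:main}) and the bound (\ref{eq:result}) are new.

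Section \ref{sec:effects} derives the effects of the ambient potential on planets and comets. Section \ref{sec:bounds} turns published data into bounds. Section \ref{sec:discussion} examines the assumptions and the room for improvement.

\section{Effects of the ambient potential in the solar system}
\label{sec:effects}

We use the model of \cite{Will18,Mariani}, with all matter included as a source. Bodies have acceleration $\nabla U$, where
\begin{equation}
U(\bm{x})=G\int\rho(\bm{y})\,\frac{e^{-|\bm{x}-\bm{y}|/\lambda_g}}{|\bm{x}-\bm{y}|}\,d^3y\,,\qquad\rho\ge0\,.
\label{eq:yukawa}
\end{equation}
It follows that
\begin{equation}
U\ge0\,,\qquad\nabla^2U=\frac{U}{\lambda_g^2}-4\pi G\rho\,.
\label{eq:field}
\end{equation}
Unlike Poisson's equation, this involves the value of $U$ itself.

Put the Sun at the origin and write $U=(Gm/r)e^{-r/\lambda_g}+U_e$, where $U_e$ is generated by the remaining density $\rho_e$. Let $U_0=U_e(0)$ and $\bm{g}_0=\nabla U_e(0)$. The Sun falls with acceleration $\bm{g}_0$, so a test body moves relative to it according to $\ddot{\bm{x}}=\nabla W$, with
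\begin{eqnarray}
W&=&\frac{Gm}{r}e^{-r/\lambda_g}+\frac{Gm}{\lambda_g}+U_e(\bm{x})-U_0-\bm{g}_0\cdot\bm{x}
\label{eq:W}\\
&=&\frac{Gm}{r}+\frac{Gmr}{2\lambda_g^2}+\frac12T_{jk}x^jx^k+\dots\,.
\label{eq:Wexp}
\end{eqnarray}
The constants are chosen so that $W-Gm/r$ vanishes at the origin. By Eq.\ (\ref{eq:field}), the tidal tensor $T_{jk}=\partial_j\partial_kU_e(0)$ has trace
\begin{equation}
\Theta=\frac{U_0}{\lambda_g^2}-4\pi G\rho_e(0)\,.
\label{eq:trace}
\end{equation}
A positive trace means that the tide, averaged over directions, is repulsive.

Consider first a planet with eccentricity $e$ and mean motion $n$. Let $P$ be the direction of perihelion and $Q$ the perpendicular direction in the orbital plane. The orbit average of the perturbation in Eq.\ (\ref{eq:Wexp}) is
\begin{equation}
\fl
{\cal R}=\frac{Gma}{2\lambda_g^2}\left(1+\frac{e^2}{2}\right)+\frac{a^2}{4}\left[(1+4e^2)T_{PP}+(1-e^2)T_{QQ}\right].
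\end{equation}
With the orbital plane as reference, Lagrange's equation $\dot\varpi=(1-e^2)^{1/2}(na^2e)^{-1}\partial{\cal R}/\partial e$ gives the perihelion advance
\begin{equation}
\dot\varpi=\frac{(1-e^2)^{1/2}}{2n}\left[\frac{Gm}{a\lambda_g^2}+4T_{PP}-T_{QQ}\right].
\label{eq:peri0}
\end{equation}
For an isotropic tide this becomes
\begin{equation}
\dot\varpi=\frac{(1-e^2)^{1/2}}{2n}\left[\frac{Gm/a+U_0}{\lambda_g^2}-4\pi G\rho_e(0)\right].
\label{eq:peri}
\end{equation}
The term in $Gm/a$ is the effect used in \cite{Will18}, apart from a difference in the eccentricity factor that is below one per cent for Mars and Saturn. The density term is the known precession due to a uniform medium \cite{KP}. The ambient potential simply adds to the potential of the Sun.

For comets we can dispense with both isotropy and the expansion (\ref{eq:Wexp}). We treat the external field as static during an orbit, so that the energy
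\begin{equation}
\frac12v^2-W=-\frac{Gm}{2a}
\label{eq:energy}
\end{equation}
is conserved. This defines $a$, which agrees with the Keplerian semimajor axis measured near the Sun. Let ${\cal H}$ be the connected region around the Sun in which $W>Gm/2a$. The comet cannot cross its boundary, the zero-velocity surface. Following the usual Hill criterion \cite{AL}, we call the comet \emph{bound} if this surface closes around the Sun, say within a distance $D=1$ pc.

Suppose that the comet is bound and that $\rho_e\le\rho_*$ in ${\cal H}$. We claim that
\begin{equation}
\fl
\Theta_*\equiv\frac{U_*}{\lambda_g^2}-4\pi G\rho_*\ \le\ \frac{Gm}{9a^3}\,,\qquad{\rm where}\quad U_*\equiv U_0-|\bm{g}_0|D-\frac{Gm}{\lambda_g}\,.
\label{eq:theorem}
\end{equation}
There is nothing to prove if $\Theta_*\le0$, so assume $\Theta_*>0$. The function $V=W-Gm/r$ is continuous, vanishes at the origin, and satisfies
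\begin{equation}
\nabla^2V=\frac{U}{\lambda_g^2}-4\pi G\rho_e\,,
\end{equation}
because the two delta functions at the origin cancel. Inside ${\cal H}$ we have $W>0$ and $r\le D$, so Eq.\ (\ref{eq:W}) gives
\begin{equation}
U=W+U_0+\bm{g}_0\cdot\bm{x}-\frac{Gm}{\lambda_g}>U_*\,.
\end{equation}
Hence $\nabla^2V\ge\Theta_*$, and $V-\Theta_*r^2/6$ is subharmonic in the bounded region ${\cal H}$. It vanishes at the origin, so by the maximum principle it is non-negative at some point of the boundary. At that point $W=Gm/2a$, and therefore
\begin{equation}
\frac{Gm}{2a}\ \ge\ \frac{Gm}{r}+\frac{\Theta_*}{6}r^2\,.
\end{equation}
For $k>0$, the minimum of $Gm/r+kr^2/2$ over $r$ is $\frac32(Gm)^{2/3}k^{1/3}$. Thus
\begin{equation}
\frac{Gm}{2a}\ge\frac{Gm}{r}+\frac{k}{2}r^2\quad\Longrightarrow\quad k\le\tau\equiv\frac{Gm}{27a^3}\,.
\label{eq:barrier}
\end{equation}
Setting $k=\Theta_*/3$ proves Eq.\ (\ref{eq:theorem}). The coefficient $1/9$ cannot be lowered. In an isotropic tide, such as that inside a distant spherical shell, the surface is closed for every $\Theta<Gm/9a^3$.

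Gaia measures $|\bm{g}_0|=(2.32\pm0.16)\times10^{-10}\,{\rm m\,s}^{-2}$ \cite{Gaia}. For $\lambda_g>10^{13}$ km this gives $U_0-U_*<10\,{\rm km^2\,s^{-2}}$, which is less than $10^{-3}$ of $U_0$. Neglecting this difference turns Eq.\ (\ref{eq:theorem}) into Eq.\ (\ref{eq:main}).

Compact bodies belonging to the outer solar system need not satisfy the density limit. If $w\ge0$ is their Newtonian potential, the argument applies to $V-w-\Theta_*r^2/6$ and replaces $1/a$ by $1/a+2w(0)/Gm$. Ten Earth masses beyond 250 au would add at most $2.4\times10^{-7}\,{\rm au}^{-1}$, which is negligible here.

An open zero-velocity surface allows escape but does not guarantee it. We now show that, above the same threshold, a large fraction of orbits do escape directly. Observed comets have perihelion distances far smaller than $a$, so we consider orbits launched radially from the Sun in the potential $Gm/r+\frac12T_{jk}x^jx^k$, with $\Theta>Gm/9a^3=3\tau$.

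Use principal axes $(x_1,x_2,z)$, with eigenvalues $T_1,T_2\le T_3$, so that $T_3>\tau$. For $j=1,2$ define $k_j=T_3-T_j\ge0$ and $u_j=x_j/z$, and take $z>0$. The central force drops out of $z\ddot x_j-x_j\ddot z$, leaving
\begin{equation}
\frac{d}{dt}\left(z^2\dot u_j\right)=-k_jz^2u_j\,.
\label{eq:u}
\end{equation}
For a radial launch $z^2\dot u_j$ vanishes at $t=0$, and Eq.\ (\ref{eq:u}) then gives $\dot u_j=O(t)$. It also gives
\begin{equation}
\frac{d}{dt}\left(\dot u_j^2+k_ju_j^2\right)=-4\,\frac{\dot z}{z}\,\dot u_j^2\,.
\end{equation}
As long as $z$ increases, therefore, $\sum_j(\dot u_j^2+k_ju_j^2)\le K$, where $K=\sum_jk_ju_j(0)^2$.

Suppose that $\dot z$ first vanishes at some time. At that time
\begin{equation}
v^2=z^2\sum_j\dot u_j^2\ \le\ Kr^2-\sum_jk_jx_j^2\,.
\end{equation}
Since $T_{jk}x^jx^k=T_3r^2-\sum_jk_jx_j^2$, Eq.\ (\ref{eq:energy}) yields
\begin{equation}
\frac{Gm}{2a}\ \ge\ \frac{Gm}{r}+\frac12(T_3-K)r^2\,.
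\end{equation}
By Eq.\ (\ref{eq:barrier}) this is impossible if $K<T_3-\tau$. Nor can $z$ then approach a finite limit, because $u_j$ and $\dot u_j$ stay bounded and the same contradiction arises along a sequence of times with $\dot z\to0$. Every orbit with $K<T_3-\tau$ thus escapes.

If the launch direction has polar angles $(\theta,\phi)$, this condition reads
\begin{equation}
\kappa(\phi)\tan^2\theta<1\,,\qquad\kappa(\phi)=\frac{k_1\cos^2\phi+k_2\sin^2\phi}{T_3-\tau}\,.
\end{equation}
Now $k_1+k_2=3T_3-\Theta<3(T_3-\tau)$. So $\kappa<3$ everywhere, and its average over $\phi$ is below $3/2$. The first fact shows that all directions within $30^\circ$ of either end of the $z$ axis escape. In general the condition is $|\cos\theta|>[\kappa/(1+\kappa)]^{1/2}$, whose right side is concave and increasing in $\kappa$. By Jensen's inequality, the escaping directions cover at least a fraction $1-(3/5)^{1/2}\simeq0.225$ of the sky. Reversing time, a comet arriving from any of them has fallen in from outside the solar system.

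\section{Bounds on $\lambda_g$ from comets and planets}
\label{sec:bounds}

We need a lower limit on $U_0$. Because $U\ge0$ everywhere, any measured drop in potential between the Sun and another place provides one. In a steady, axisymmetric Galaxy the circular speed obeys $v_c^2=-R\,\partial U/\partial R$, whatever the sources of $U$ and whatever the value of $\lambda_g$. Hence
\begin{equation}
U_0\ \ge\ \int_{R_0}^{R_1}\frac{v_c^2}{R}\,dR\,,
\end{equation}
where $R_0$ is the Sun's Galactocentric radius and $R_1>R_0$. From the motions of red giants, Eilers et al.\ \cite{Eilers} find $v_c=[229.0-1.7(R-R_0)/{\rm kpc}]\,{\rm km\,s^{-1}}$, with $R_0=8.122$ kpc and systematic errors of $2$--$5\%$ out to 20 kpc. For $R_1=20$ kpc the integral is $4.38\times10^4\,{\rm km^2\,s^{-2}}$. Lowering all speeds by $5\%$ leaves
\begin{equation}
U_0>3.9\times10^4\,{\rm km^2\,s^{-2}}\qquad\mbox{(rotation curve)}.
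\label{eq:Urot}
\end{equation}

A second limit is $U_0\ge v_{\rm esc}^2/2$, where $v_{\rm esc}$ is the local escape speed, inferred from the cutoff in the speeds of halo stars. Published values include $528^{+24}_{-25}\,{\rm km\,s^{-1}}$ \cite{Deason} and, at the low end, $445^{+25}_{-8}\,{\rm km\,s^{-1}}$ \cite{Necib}. We adopt $v_{\rm esc}>420\,{\rm km\,s^{-1}}$, so that
\begin{equation}
U_0>8.8\times10^4\,{\rm km^2\,s^{-2}}\qquad\mbox{(escape speed)}.
\label{eq:Uesc}
\end{equation}
Both limits identify $U_0$ with the smoothed potential near the Sun. As a check that needs no smoothing, the Sun moves at $246\,{\rm km\,s^{-1}}$ \cite{Eilers}, and has negative energy in the Galaxy only if $U_0>3.0\times10^4\,{\rm km^2\,s^{-2}}$.

If $\lambda_g$ were short, so deep a potential would require a great deal of unseen matter in the Galaxy. We allow this. We restrict only the density in the Oort cloud, counting whatever streams through it during an orbit as a mean field. Stars and gas in the solar neighbourhood contribute about $0.08\,M_\odot\,{\rm pc}^{-3}$, and the conventional dark matter density is about $0.01\,M_\odot\,{\rm pc}^{-3}$ \cite{McKee}. Our reference value is $\rho_*=1\,M_\odot\,{\rm pc}^{-3}$, for which $4\pi G\rho_*=5.68\times10^{-29}\,{\rm s}^{-2}$.

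The energies of comets are tabulated as ``original'' values of $1/a$, evaluated at 250 au on the incoming branch \cite{CODE}. At that distance even a tide of $10^{-25}\,{\rm s}^{-2}$ changes the energies of interest by less than one per cent, so these values may be used in Eq.\ (\ref{eq:energy}). They cluster in the Oort spike \cite{Oort}, $0<1/a<10^{-4}\,{\rm au}^{-1}$, whose peak lies between $30$ and $60\times10^{-6}\,{\rm au}^{-1}$ \cite{KD17}. Individual values can be very precise. Eight of the thirteen comets in Table 3 of \cite{KDones} have $1/a<40\times10^{-6}\,{\rm au}^{-1}$. In the same units of $10^{-6}\,{\rm au}^{-1}$, they include C/2008 S3 at $21.15\pm0.34$ and C/2010 S1 at $23.22\pm0.15$.

Our hypothesis is that at least some observed comets with $1/a\le40\times10^{-6}\,{\rm au}^{-1}$ were bound before entering the planetary region. Then $Gm/9a^3\le2.82\times10^{-28}\,{\rm s}^{-2}$, and Eq.\ (\ref{eq:main}) with Eq.\ (\ref{eq:Urot}) gives
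\begin{equation}
\lambda_g>\left(\frac{3.9\times10^4\,{\rm km^2\,s^{-2}}}{3.39\times10^{-28}\,{\rm s}^{-2}}\right)^{1/2}=1.07\times10^{16}\,{\rm km}\,.
\end{equation}
With Eq.\ (\ref{eq:Uesc}) it gives $1.61\times10^{16}$ km. These are the bounds quoted in Eq.\ (\ref{eq:result}). Table \ref{tab:comets} shows their dependence on the inputs. Every entry exceeds the planetary bound of \cite{Mariani} by at least a factor of two. This includes the case in which only the most tightly bound edge of the spike is used, and the case in which $\rho_*$ is raised a hundredfold.

\begin{table}[t]
\centering
\caption{Bounds on $\lambda_g$ from Eq.\ (\ref{eq:main}), rounded down. The reference case is in bold. The bound of \cite{Mariani} is $0.12$ in these units.}
\label{tab:comets}
\vskip 12pt
\begin{tabular}{@{}ccccc@{}}
\hline
$1/a$&$\rho_*$&$Gm/9a^3$&\multicolumn{2}{c}{$\lambda_g$ bound ($10^{16}$ km)}\\
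($10^{-6}\,{\rm au}^{-1}$)&($M_\odot\,{\rm pc}^{-3}$)&($10^{-28}\,{\rm s}^{-2}$)&Rotation curve&Escape speed\\
\hline
100&1&44.1&0.29&0.44\\
60&1&9.53&0.62&0.93\\
{\bf 40}&{\bf 1}&{\bf 2.82}&{\bf 1.07}&{\bf 1.61}\\
25&1&0.689&1.76&2.64\\
\noalign{\smallskip}
40&0.1&2.82&1.16&1.74\\
40&10&2.82&0.67&1.01\\
40&100&2.82&0.25&0.38\\
\hline
\end{tabular}
\end{table}

To see what rejecting the hypothesis would entail, take $\lambda_g=1.22\times10^{15}$ km and the smaller value of $U_0$. Then $\Theta\simeq2.6\times10^{-26}\,{\rm s}^{-2}$, and no comet with $a>5600$ au is bound. In an isotropic tide, the entire spike would have to enter from outside, crossing a potential barrier near $17\,000$ au at speeds between $0.27$ and $0.40\,{\rm km\,s^{-1}}$. Known interstellar objects approach at tens of kilometres per second.

The planets provide an independent estimate. Will \cite{Will18} required the anomalous perihelion advance to be less than its quoted uncertainty $\sigma(\dot\varpi)$. The same criterion applied to Eq.\ (\ref{eq:peri}) gives
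\begin{equation}
\lambda_g^2>\frac{U_0+Gm/a}{2n\,\sigma(\dot\varpi)(1-e^2)^{-1/2}+4\pi G\rho_*}\,.
\label{eq:planets}
\end{equation}
Table \ref{tab:planets} uses the same uncertainties as he did \cite{Pitjev}. Setting $U_0=0$ reproduces his values, and including $U_0$ raises them by factors of 8 to 30. These numbers are only estimates. They assume an isotropic tide, and they rest on postfit uncertainties, so the criticism in \cite{Bernus} applies to them. Equation (\ref{eq:result}) does not use them.

\begin{table}[t]
\centering
\caption{Estimates from perihelion advances, Eq.\ (\ref{eq:planets}), for an isotropic tide.}
\label{tab:planets}
\vskip 12pt
\begin{tabular}{@{}lcccc@{}}
\hline
&$\sigma(\dot\varpi)$&\multicolumn{3}{c}{$\lambda_g$ bound ($10^{15}$ km)}\\
Planet&(mas/yr)&$U_0=0$&Rotation curve&Escape speed\\
\hline
Mars&0.00037&0.22&1.8&2.7\\
Saturn&0.0047&0.10&2.0&3.0\\
\hline
\end{tabular}
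\end{table}

A last check comes from the Galactic disc. The motions of nearby stars measure the smoothed value of $-\nabla^2U/4\pi G$, which is $0.102\pm0.010\,M_\odot\,{\rm pc}^{-3}$ \cite{HF}. Its sign alone implies, through Eq.\ (\ref{eq:field}), that $\lambda_g^2>U_0/4\pi G\bar\rho$, where $\bar\rho$ is the true mean density. For $\bar\rho\le1\,M_\odot\,{\rm pc}^{-3}$ we obtain $\lambda_g>(2.6-3.9)\times10^{16}$ km, without using comets. We do not count this as a solar-system bound, because it extends the density limit over hundreds of parsecs.

\section{Discussion}
\label{sec:discussion}

Including the ambient potential strengthens the solar-system bound on the graviton mass by an order of magnitude, using only published data. Inequality (\ref{eq:theorem}) is exact for a static external field. The numbers in Eq.\ (\ref{eq:result}) also depend on three astrophysical inputs: the kinematic limit on $U_0$, the binding of the Oort cloud, and the density limit $\rho_*$. Their uncertainties are mainly systematic, so we attach no confidence level. Like the planetary bounds, ours applies to the linear law (\ref{eq:yukawa}). It need not apply to theories with nonlinear screening, for which gravitational-wave dispersion is the cleaner test \cite{deRham}.

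No bound based on the static potential can avoid an assumption about unseen matter. Let $U_N$ be the Newtonian potential of an isolated density $\rho_N\ge0$. By Eq.\ (\ref{eq:field}), the same function is the Yukawa potential of the non-negative density
\begin{equation}
\rho=\rho_N+\frac{U_N}{4\pi G\lambda_g^2}
\end{equation}
for every $\lambda_g$. Goldhaber and Nieto \cite{GN} noted the analogous cancellation by plasma currents in tests of the photon mass.

The planetary bounds make such an assumption implicitly. By Eq.\ (\ref{eq:peri}), at $\lambda_g=1.22\times10^{15}$ km the precession caused by the Sun's Yukawa term is cancelled by a uniform density of $1.1\,M_\odot\,{\rm pc}^{-3}$ for Saturn, or $6.8\,M_\odot\,{\rm pc}^{-3}$ for Mars. To evade Eq.\ (\ref{eq:main}) at the same $\lambda_g$ would take about $450\,M_\odot\,{\rm pc}^{-3}$ or more. For a smooth medium filling the solar system, the comet bound is therefore the less sensitive of the two to unseen matter.

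Further gains are possible but limited. The bound grows as $a^{3/2}$ until the density term dominates. If C/2008 S3 or C/2010 S1 was bound, the fourth row of Table \ref{tab:comets} already applies. A fit to the energies and arrival directions of the whole comet sample, with $T_{jk}$ free and stellar encounters included, could replace the binding hypothesis by a measurement of $\Theta$ with an error bar. Future ephemeris fits should also include $T_{jk}$, since $U_0$ is much larger than $Gm/a$. However well $\Theta$ is measured, the bound will saturate near $(U_0/4\pi G\rho_*)^{1/2}$, which is about 2.5 times Eq.\ (\ref{eq:result}). Going beyond that will require a tighter limit on the local density or a larger measured drop in potential.

\end{document}
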